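# Sterile neutrino production in oscillations for arbitrary reheating histories

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the non-resonant production of sterile neutrinos uniformly over all flat expansion histories in which the energy outside the standard plasma obeys the weak energy condition. The temperature may fall, stall or rise, and any amount of entropy may be released. For fixed plasma coefficients, the integrated conversion rate of a momentum mode never exceeds 1.547 times its radiation-dominated value, and this constant is optimal. The primordial phase-space density is therefore limited by the radiative decay rate, independently of the mass and of the history. Dark matter made in oscillations and as cold as a 5.7 keV thermal relic must have a radiative lifetime below $2.3\times10^{26}\,\xi$ s, where $\xi\simeq0.22$ characterizes the weak interactions of the plasma. X-ray searches exclude such lifetimes. The known requirement $T_R\gtrsim7$ MeV thus becomes an exclusion of every reheating temperature and every reheating history in this class.

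## 1. Introduction

A keV sterile neutrino that mixes with an active flavor is produced by oscillations in the primordial plasma [1, 2]. In the standard cosmology this mechanism cannot supply the dark matter. Heavy sterile neutrinos would give a visible X-ray line, and light ones would erase observed small-scale structure. Production, however, takes place before nucleosynthesis, when the expansion history is unknown, so a different history might remove the conflict.

Several possibilities have been examined. Gelmini, Palomares-Ruiz and Pascoli [3] considered sudden reheating at a few MeV. Yaguna [4] followed the decay of the reheating field numerically and found that X-ray data require $T_R\gtrsim7$ MeV, leaving higher values open. Abazajian and Koushiappas [5] and Asaka, Laine and Shaposhnikov [6] studied standard production followed by entropy dilution. The former found no viable region, while the latter noted that a large dilution might open one. Gelmini, Lu and Takhistov [7] treated power-law expansion rates with conserved entropy and updated the constraints on sudden reheating. Recent work covers late reheating with direct decays to neutrinos [8], inflaton decays to sterile neutrinos [9], and freeze-in in parametrized backgrounds [10].

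Each of these analyses selects a family of histories, and a negative result for one family says nothing about another. The temperature, for instance, may stay constant for many $e$-folds [11]. Such a plateau prolongs production while cooling the particles already made, which are the two effects needed to ease the conflict.

In this paper we optimize over the history itself. We show that the occupation number of every mode obeys

$$
f_s\le 7.1\times10^{6}\;\xi\,\sin^2\theta\;\frac{m_s}{\rm keV},
\tag{1.1}
$$

where $\xi$ depends only on the microphysics of the plasma. The mass density in velocity space, proportional to $m_s^4f_s$, is then limited by $m_s^5\sin^2\theta$, which is the combination measured by X-ray telescopes. The use of maximal occupation numbers goes back to Tremaine and Gunn [12], and was applied to the standard oscillation spectrum in [13]. The scaling $f_s\propto m_s\sin^2\theta$ is also familiar from the standard cosmology [1]. What is new, to our knowledge, is that it holds as a sharp inequality for all histories.

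Section 2 specifies the histories and the kinetic equation, and section 3 collects the properties of active neutrinos that we need. In section 4 we derive (1.1), exhibit the optimal history and compare with observations. Section 5 adds the direct decay of the reheating field.

## 2. General reheating histories

We consider a flat, expanding Universe containing the standard plasma, with energy density $\rho_r$ and pressure $P_r\le\rho_r/3$, and an arbitrary remainder $X$. With $M=2.435\times10^{18}$ GeV,

$$
3M^2H^2=\rho\equiv\rho_r+\rho_X,\qquad -2M^2\dot H=\rho_r+P_r+\rho_X+P_X .
\tag{2.1}
$$

Our only assumption about $X$ is the weak energy condition,

$$
\rho_X\ge0,\qquad \rho_X+P_X\ge0 .
\tag{2.2}
$$

Energy may flow between $X$ and the plasma in either direction and at any rate. This covers the decaying scalar of [4] for every $T_R$, kination, dark radiation, decaying vacuum energy, and any succession of these.

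Define

$$
\bar\rho=\tfrac34(\rho_r+P_r),\qquad r=\bar\rho/\rho .
$$

For a relativistic plasma, $r$ is its share of the total energy. Equations (2.1) and (2.2) give

$$
0\le r\le1,\qquad -\frac{d\ln H}{d\ln a}\ge 2r .
\tag{2.3}
$$

Thus a plasma that is a large part of the total forces $H$ to fall quickly.

The sterile neutrino has constant mass $m_s\le1$ MeV and a small constant mixing angle $\theta$ with one flavor $\nu_\alpha$. The lepton asymmetry is negligible. Along a mode of momentum $p=q\,a_0/a$, where $q$ is its present value, we use the same kinetic equation as [2, 4]:

$$
\frac{df_s}{dt}=\Gamma_s\,(f_\alpha-f_s),\qquad
\Gamma_s=\frac14\,\frac{\Gamma_\alpha\,\Delta^2\sin^22\theta}{\Delta^2\sin^22\theta+\Gamma_\alpha^2/4+(\Delta\cos2\theta-V)^2}.
\tag{2.4}
$$

Here $\Delta=m_s^2/2p$, $\Gamma_\alpha$ is the active interaction rate and $V\le0$ is the thermal potential. This equation, in the Fermi theory, is what we mean by production in oscillations. Processes at electroweak temperatures count as a separate source.

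The denominator in (2.4) equals

$$
\cos^2\theta\,(\Delta+|V|)^2+\sin^2\theta\,(\Delta-|V|)^2+\Gamma_\alpha^2/4 ,
$$

so that

$$
\Gamma_s\le\frac{\sin^2\theta\;\Gamma_\alpha}{(1+|V|/\Delta)^2}.
\tag{2.5}
$$

We take $f_s=0$ initially and $f_\alpha\le1/2$, as holds for active neutrinos at or below equilibrium. Integrating (2.4) then gives

$$
f_s(q)\le\tfrac12\left(1-e^{-\tau(q)}\right),\qquad \tau(q)=\int\Gamma_s\,dt .
\tag{2.6}
$$

If active neutrinos are injected above equilibrium, the Pauli principle still gives (2.6) without the factor $1/2$.

## 3. Active neutrinos in the plasma

In the Fermi theory, both the interaction rate and the potential are proportional to $p$ times an energy density of the plasma. We need only two one-sided consequences of this fact. We assume that there are constants $D$ and $\kappa$ such that, throughout the history,

$$
\Gamma_\alpha\le D\,G_F^2\,p\,\bar\rho,\qquad \Gamma_\alpha\le\kappa\,|V| .
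\tag{3.1}
$$

They will enter the result only through

$$
\xi=\sqrt{\kappa D}.
\tag{3.2}
$$

To estimate them, write $\Gamma_\alpha=d\,G_F^2pT^4$ and $|V|=b\,G_F^2pT^4$. The standard potential [14, 7] has $b=80$ when the charged lepton of flavor $\alpha$ is relativistic and $b=22$ when it is absent. Massless isotropic targets with energy densities $\rho_i$ give, without Pauli blocking, $\Gamma_\alpha=\frac83p\sum_i\rho_i\sigma_i/s$, where $s$ is the squared center-of-mass energy. The tree-level cross sections yield

$$
d=\frac{7\pi}{90}\left[\frac53+\frac{10}3\sum_f\left(g_{Lf}^2+g_{Rf}^2\right)+\frac{10}3N_{cc}\right].
\tag{3.3}
$$

The sum runs over the relativistic fermions other than $\nu_\alpha$, counting colors, with $g_L\to g_L+1$ for its own charged lepton. $N_{cc}$ is the number of other complete doublets, and is set to zero if that lepton is absent. With $\sin^2\theta_W=0.23$ we obtain:

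| Charged fermions | $g_*$ | Flavor | $d$ | $30d/\pi^2g_*$ | $d/b$ |
|---|---|---|---|---|---|
| $e$ | 10.75 | $e$ | 1.29 | 0.37 | 0.016 |
| $e$ | 10.75 | $\mu,\tau$ | 0.92 | 0.26 | 0.04 |
| $e,\mu,u,d,s$ | 61.75 | $e,\mu$ | 5.9 | 0.29 | 0.07 |
| $e,\mu,u,d,s$ | 61.75 | $\tau$ | 2.3 | 0.11 | 0.10 |
| all but $t$ | 86.25 | any | 10.1 | 0.36 | 0.13 |

The largest entries of the last two columns give $D=0.37$ and $\kappa=0.13$, and hence the reference value $\xi=0.22$. This is an estimate, since it omits thresholds and hadronic effects [6]. We therefore keep $\xi$ explicit and also quote results for $\xi=1$, which allows rates 4.5 times larger.

The inequalities (3.1) do not require the neutrinos to be thermalized. For $\nu_e$ at MeV temperatures, electrons alone supply 72% of the equilibrium potential. Any underpopulated neutrino sea thus has $\kappa\le0.023$ and $D\le0.72$, and including such stages raises $\xi$ to at most 0.31. For $\nu_\mu$ and $\nu_\tau$, the second inequality presupposes that the sea is present.

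Inverse decays of massive particles can keep $\Gamma_\alpha$ finite as $p\to0$, violating (3.1) for very soft modes. We treat this separately in section 4.

## 4. Production in oscillations

**The bound.** Fix a mode and introduce

$$
U=\sqrt{\frac{6D}{\kappa}}\;\frac{G_FM\,pH}{m_s},\qquad z=\frac{\Gamma_\alpha}{\kappa\,\Delta\,U^2}.
\tag{4.1}
$$

The first inequality in (3.1), with $\bar\rho=3M^2H^2r$, says that $0\le z\le r$. Since $U\propto H/a$, equation (2.3) gives

$$
-\frac{d\ln U}{d\ln a}\ge1+2r\ge1+2z .
\tag{4.2}
$$

Hence $U$ decreases strictly, whatever the temperature does, and can serve as the time variable.

The second inequality in (3.1) says that $|V|/\Delta\ge zU^2$. Also, $\kappa\Delta/H=\sqrt{3/2}\,\xi\,G_FMm_s/U$. Equation (2.5) becomes

$$
\frac{\Gamma_s}{H}\le C\,\frac{zU}{(1+zU^2)^2},\qquad C=\sqrt{\tfrac32}\;\xi\,G_FM\,m_s\sin^2\theta .
\tag{4.3}
$$

We multiply by $d\ln a$ and use (4.2). For every history,

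$$
\tau\le C\int_0^\infty W(U)\,dU,\qquad W(U)=\max_{0\le z\le1}\frac{z}{(1+2z)(1+zU^2)^2}.
\tag{4.4}
$$

The $z$ derivative of the function being maximized has the sign of $1-U^2z(1+4z)$. The maximum is therefore at

$$
z=1\quad\text{for } U^2\le\tfrac15,\qquad z(1+4z)=U^{-2}\quad\text{for } U^2>\tfrac15 .
\tag{4.5}
$$

The first range contributes

$$
\int_0^{1/\sqrt5}\frac{dU}{3(1+U^2)^2}=\frac16\arctan\frac1{\sqrt5}+\frac{\sqrt5}{36}.
$$

In the second range set $x^2=2z/(1+4z)$, with $0<x<\sqrt{2/5}$. Then $U=\sqrt2\,(1/x-2x)$ and $W=x^2/[8(1-x^2)^3]$, and the contribution is

$$
\frac1{4\sqrt2}\int_0^{\sqrt{2/5}}\frac{1+2x^2}{(1-x^2)^3}\,dx
=\frac1{4\sqrt2}\left[\frac{3x}{4(1-x^2)^2}+\frac{x}{8(1-x^2)}+\frac{\operatorname{artanh}x}{8}\right]_0^{\sqrt{2/5}} .
$$

The two pieces add up to

$$
I=\frac{41\sqrt5}{288}+\frac16\arctan\frac1{\sqrt5}+\frac{1}{32\sqrt2}\operatorname{artanh}\sqrt{\frac25}=0.4049 .
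\tag{4.6}
$$

We conclude that, for all $q$ and all histories obeying (2.2) and (3.1),

$$
\boxed{\;\tau(q)\le\tau_*\equiv IC=1.41\times10^7\;\xi\,\sin^2\theta\;\frac{m_s}{\rm keV}\;}
\tag{4.7}
$$

Together with (2.6), this proves (1.1).

**The optimal history.** Consider a relativistic plasma with constant $d$, $b$ and $g_*$. Both relations in (3.1) are then equalities, so $z=r$. Moreover, (2.5) is an equality up to a factor between $\cos^2\theta/(1+\kappa^2/4)$ and 1, which we neglect.

Radiation domination has $z=1$ and saturates (4.2), so that $\tau=\pi C/12$. For $d=1.13$, $b=80$ and $g_*=30$ this is $9.2\times10^4\sin^22\theta\,(m_s/{\rm keV})$, in agreement with eq. (3.12) of [7]. The bound (4.7) exceeds the radiation-dominated value by the factor

$$
12I/\pi=1.547 .
$$

To see that this factor is reached, choose a mode and let $r(U)$ be given by (4.5). Solve $d\ln U/d\ln a=-(1+2r)$, which fixes $H\propto aU$, and set $\rho_X=-P_X=(1-r)\rho$. Equations (2.1) and (2.2) hold, and (4.2)–(4.4) are saturated. Since $\rho$ falls while $r$ grows, $\rho_X$ decreases until it vanishes at $U^2=1/5$.

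The optimal history is thus a vacuum energy that decays into the plasma, followed by ordinary radiation domination. The constant $I$ cannot be lowered.

**Velocities and the X-ray line.** The radiative width of a Majorana sterile neutrino is [15]

$$
\frac1{t_\gamma}=\frac{9\alpha G_F^2}{256\pi^4}\,m_s^5\sin^2\theta=5.44\times10^{-22}\,{\rm s}^{-1}\,\sin^2\theta\left(\frac{m_s}{\rm keV}\right)^5 .
\tag{4.8}
$$

Define a mass scale $\mu$ by $\mu^4=m_s^4\min(1,\tau_*)$, so that $m_s^4f_s\le\mu^4/2$. Equations (4.7) and (4.8) give

$$
\mu\le m_s,\qquad \mu^4\le25.9\;\xi\,\frac{10^{27}\,{\rm s}}{t_\gamma}\;{\rm keV}^4 .
\tag{4.9}
$$

The mass and the mixing angle have dropped out of the second inequality.

Let $\Phi(v)$ be the fraction of the dark matter density carried by sterile neutrinos that were made in oscillations and have primordial speed $q/m_s<v$. Counting two spin states,

$$
\Phi(v)=\frac{m_s}{\pi^2\rho_{\rm dm}}\int_0^{m_sv}q^2f_s\,dq\le\frac{\mu^4v^3}{6\pi^2\rho_{\rm dm}} .
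\tag{4.10}
$$

We compare this with a thermal relic of mass $m_{\rm th}$ and temperature $T_{\rm th}$. It has $\rho_{\rm dm}=1.803\,m_{\rm th}T_{\rm th}^3/\pi^2$ and rms speed $v_{\rm th}=3.597\,T_{\rm th}/m_{\rm th}$. Eliminating $T_{\rm th}$,

$$
\Phi(v)\le4.30\left(\frac{\mu}{m_{\rm th}}\right)^4\left(\frac v{v_{\rm th}}\right)^3 .
\tag{4.11}
$$

Suppose that oscillations make all the dark matter, and write (4.11) as $\Phi\le(v/v_1)^3$. Then

$$
\langle v^2\rangle=\int_0^\infty2v\,(1-\Phi)\,dv\ge\tfrac35v_1^2 .
$$

At fixed density $v_{\rm th}\propto m_{\rm th}^{-4/3}$. The thermal relic with the same rms speed as the sterile neutrinos therefore has a mass

$$
m_{\rm eq}\le\left[4.30\,(5/3)^{3/2}\right]^{1/4}\mu=1.744\,\mu .
\tag{4.12}
$$

**Comparison with observations.** The Lyman-$\alpha$ forest requires $m_{\rm th}>5.7$ keV at 95% C.L. [16]. Such limits are customarily transferred to other spectra by matching the rms speed [17]. Demanding $m_{\rm eq}>5.7$ keV in (4.12) gives $\mu^4>114\ {\rm keV}^4$. By (4.9), this requires

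$$
\boxed{\;m_s>3.2\ {\rm keV}\quad\text{and}\quad t_\gamma<2.3\times10^{26}\,\xi\ {\rm s}\;}
\tag{4.13}
$$

for every history. For $\xi=0.22$ the lifetime must be below $5\times10^{25}$ s.

Even the diffuse-background limit used in [4], which is $t_\gamma>6\times10^{25}$ s for 1–100 keV [18, 5], lies slightly above this value. Present limits are much stronger. They come from eROSITA at 2–18 keV [19], XMM-Newton at 5–16 keV [20], NuSTAR at 6–40 keV [21] and INTEGRAL above 40 keV [22]. We adopt the rounded-down envelope

$$
t_\gamma>10^{27}\ {\rm s},\qquad 2\ {\rm keV}\le m_s\le1\ {\rm MeV}.
\tag{4.14}
$$

This contradicts (4.13) for any $\xi<4.4$, which is twenty times the reference value.

Matching rms speeds is an approximation, and it would mislead if a small fast tail dominated the dispersion. Equation (4.11) rules this out. Taking $m_{\rm th}=5.7$ keV, we find:

| Case | $m_{\rm eq}$ | $\Phi(v_{\rm th})$ |
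|---|---|---|
| $m_s<2$ keV, any $\xi$ | $<3.5$ keV | $<0.07$ |
| $m_s\ge2$ keV, $\xi=0.22$ | $<2.7$ keV | $<0.024$ |
| $m_s\ge2$ keV, $\xi=1$ | $<4.0$ keV | $<0.11$ |
| Thermal relic at the limit | 5.7 keV | 0.67 |

The warmest allowed thermal relic has two thirds of its mass below $v_{\rm th}$. Dark matter made in oscillations has at most about a tenth, so it is the bulk of the population that is too fast.

**Soft modes.** The remaining results of this section assume, in addition, that the plasma is in equilibrium and that its comoving entropy never decreases. Before neutrino decoupling $g_{*s}\ge10.75$, so $aT\le a_0T_\nu$, where $T_\nu$ is the standard relic neutrino temperature. Along each mode we then have

$$
p/T\ge q/T_\nu .
\tag{4.15}
$$

Suppose that inverse decays multiply the right-hand sides of (3.1) by $1+\epsilon_0T/p$. Our derivation treats each mode separately, so (4.7) holds with $\xi$ replaced by $\xi(1+\epsilon_0T_\nu/q)$. The X-ray bound on $\Phi(v)$ is multiplied by $1+3\epsilon_0T_\nu/(2m_sv)$, while the bound from $\mu\le m_s$ is unchanged.

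For $\Omega_{\rm dm}h^2=0.12$ one has $T_\nu/v_{\rm th}=12.6$ keV. With $\xi=0.22$ and $\epsilon_0=1$,

$$
\Phi(v_{\rm th})\le\min\left[4.30\left(\frac{m_s}{5.7\ {\rm keV}}\right)^4,\;0.0232\left(1+\frac{18.9\ {\rm keV}}{m_s}\right)\right]<0.2
\tag{4.16}
$$

at all masses. The conclusion is unchanged.

**Abundance.** The relic density can be bounded without using (3.1). Let $\gamma(T)$ be the number of sterile neutrinos produced per unit volume and time. From here on $s(T)$ is the entropy density, and $H_r(T)\le H$ is the expansion rate of the plasma alone. Define

$$
R(T)=\frac{\gamma}{sH_r},\qquad Y_0(T)=\frac13\int_0^TR\;d\ln s .
$$

$Y_0(T)$ is the yield for sudden reheating to the temperature $T$.

Let $\sigma(t)$ be the comoving entropy divided by its final value. It increases from an initial value $\sigma_i$ to 1, and $3\,d\ln a=d\ln\sigma-d\ln s$. Dropping absorption and integrating by parts, the final yield $Y=n_s/s$ obeys

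$$
Y\le\int\sigma R\,d\ln a=\frac13\int R\,d\sigma-\int\sigma\,dY_0\le\sigma_iY_0(T_i)+\int\left(Y_0+\frac R3\right)d\sigma .
$$

The weights $\sigma_i$ and $d\sigma$ are non-negative and sum to one. Therefore

$$
Y\le\max_{T\le T_{\max}}\left[Y_0(T)+\tfrac13R(T)\right],
\tag{4.17}
$$

where $T_{\max}$ is the highest temperature reached. This holds for any thermal source and any equation of state, so it also limits production at electroweak temperatures.

When $T_{\max}$ is well below the production peak, $R\propto T^3$ and $Y\le2Y_0(T_{\max})$. For constant coefficients and unrestricted $T_{\max}$, each value of $p/T$ contributes to the bracket in (4.17) in proportion to

$$
\int_0^u\frac{du'}{(1+u'^2)^2}+\frac{u}{(1+u^2)^2},\qquad u^2=\frac{|V|}{\Delta}.
$$

The derivative of this expression is $2(1-u^2)/(1+u^2)^3$. Its maximum is thus $\pi/8+1/2$, reached at $u=1$, to be compared with $\pi/4$ for the standard history. In that case no such history yields more than $\frac12+\frac2\pi=1.137$ times the standard abundance.

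## 5. Production in oscillations and decays

The reheating field may also decay through $\phi\to\nu_s\nu_s$ [4, 9]. Neglecting Pauli blocking, as in [4], this adds a non-negative source $C_\phi$ to (2.4). The equation remains linear, and its solution splits as

$$
f_s=f_{\rm osc}+f_\phi,\qquad f_\phi=\int dt\;C_\phi\,\exp\left(-\int_t^{t_0}\Gamma_s\,dt'\right).
\tag{5.1}
$$

A decomposition of this kind was used in [23] for the standard history. The field $\phi$ and the sterile neutrinos belong to $X$, so (4.7) still applies, with two consequences.

First, the exponential in (5.1) is at least $e^{-\tau_*}$. Under (4.14), $\tau_*\le2.6\times10^{-3}\,\xi\,(10\ {\rm keV}/m_s)^4$. For $m_s\gtrsim10$ keV, oscillations cannot appreciably deplete the decay products in any history.

Second, $f_{\rm osc}$ still satisfies (4.11). Let sterile neutrinos of either origin form a fraction $F$ of the dark matter. The X-ray limit relaxes to $t_\gamma>F\times10^{27}$ s, so for $m_s\ge2$ keV

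$$
\Phi(v_{\rm th})\le\min\left(F,\;\frac{0.106\,\xi}{F}\right)\le0.33\sqrt\xi .
\tag{5.2}
$$

For $\xi=0.22$, slow particles made in oscillations are at most 2.4% of the dark matter if $F=1$, and at most 16% for any $F$. Most of the cold component must come from the decay or from another source.

The decay does not supply cold particles automatically. Its products have speeds of order $(m_\phi/2T_R)\,T_\nu/m_s$, an estimate made precise in [17]. For the values $m_\phi=100$ MeV, $T_R=4$ MeV and $m_s=10$ keV considered in [4], this is about $16\,v_{\rm th}$. A viable model needs a much smaller $m_\phi/(m_sT_R)$.

## 6. Conclusions

We derived a sharp upper limit, equation (4.7), on the integrated active-sterile conversion rate. It holds for all flat histories in which the additional energy obeys the weak energy condition. It ties the primordial phase-space density of sterile neutrinos to their radiative lifetime, with no reference to the mass, the reheating temperature or the amount of dilution. We also obtained a history-independent limit on the abundance, equation (4.17).

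These inequalities follow from the kinetic equation and the stated hypotheses. Their confrontation with data uses three inputs: the estimate of $\xi$, the X-ray envelope (4.14), and the usual comparison with thermal warm dark matter. With these inputs, non-resonant oscillations cannot produce all the dark matter for any $m_s\le1$ MeV and any reheating history in the class considered. This strengthens the bound $T_R\gtrsim7$ MeV of [4] and extends the case-by-case results of [5, 7].

Saving the mechanism requires giving up one of the hypotheses. Known options are a large lepton asymmetry [24], new neutrino interactions [25], a suppressed radiative decay [26], and modified gravity with slower expansion [7].

## References

[1] S. Dodelson and L. M. Widrow, hep-ph/9303287.

[2] K. Abazajian, G. M. Fuller and M. Patel, astro-ph/0101524.

[3] G. Gelmini, S. Palomares-Ruiz and S. Pascoli, astro-ph/0403323.

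[4] C. E. Yaguna, *Sterile neutrino production in models with low reheating temperatures*, JHEP 06 (2007) 002.

[5] K. Abazajian and S. M. Koushiappas, astro-ph/0605271.

[6] T. Asaka, M. Laine and M. Shaposhnikov, hep-ph/0612182.

[7] G. B. Gelmini, P. Lu and V. Takhistov, arXiv:1909.13328.

[8] K. Akita, O. Ihnatenko and M. Ovchynnikov, arXiv:2610.36062.

[9] J. M. Cline and Y. Xu, arXiv:2601.03346.

[10] F. D'Eramo, A. Lenoci and T. Sassi, arXiv:2511.07511; K. Deka, arXiv:2606.17155.

[11] C. Cosme, F. Costa and O. Lebedev, arXiv:2402.04743.

[12] S. Tremaine and J. E. Gunn, Phys. Rev. Lett. 42 (1979) 407.

[13] A. Boyarsky, O. Ruchayskiy and D. Iakubovskyi, arXiv:0808.3902; D. Gorbunov, A. Khmelnitsky and V. Rubakov, arXiv:0808.3910.

[14] D. Nötzold and G. Raffelt, Nucl. Phys. B 307 (1988) 924.

[15] P. B. Pal and L. Wolfenstein, Phys. Rev. D 25 (1982) 766.

[16] V. Iršič et al., arXiv:2309.04533.

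[17] G. Ballesteros, M. A. G. Garcia and M. Pierre, arXiv:2011.13458.

[18] A. Boyarsky, A. Neronov, O. Ruchayskiy and M. Shaposhnikov, astro-ph/0512509.

[19] J. Terol Calvo, M. Taoso, A. Caputo, M. Negro and M. Regis, arXiv:2603.19109; C. Fong, K. C. Y. Ng and Q. Liu, arXiv:2401.16747.

[20] J. W. Foster et al., arXiv:2102.02207.

[21] B. M. Roach et al., arXiv:2207.04572.

[22] S. Fischer et al., arXiv:2211.06200.

[23] A. Merle, A. Schneider and M. Totzauer, arXiv:1512.05369.

[24] X. Shi and G. M. Fuller, astro-ph/9810076.

[25] A. de Gouvêa, M. Sen, W. Tangarife and Y. Zhang, arXiv:1910.04901.

[26] C. Benso, V. Brdar, M. Lindner and W. Rodejohann, arXiv:1911.00328.
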